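\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\bu}{\mathbf{u}}
\let\Re\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{The determinant of the Lax--Phillips operator in variable curvature}
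\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Let $M$ be a Riemannian manifold of any dimension whose ends are hyperbolic cusps, and let $B$ be its Lax--Phillips operator. For hyperbolic surfaces, Friedman, Jorgenson and Smajlovi\'c proved that $\lambda-B$ and $\lambda+B$ have zeta regularized determinants, whose quotient is essentially the scattering determinant $\phi$. We determine what becomes of this theorem when the metric on the compact part is arbitrary. The determinant of $\lambda-B$ always exists, is an explicit multiple of the relative determinant of the Laplacian, and determines $\phi$ by an explicit formula. The zeta function of $\lambda+B$ always continues to $\Re(s)>1$, but for a generic metric the line $\Re(s)=1$ is a natural boundary. For perturbations of a hyperbolic metric in a relatively compact open set $U$ we prove a dichotomy: either the full theorem holds for every perturbation, however large, or the natural boundary is generic. The Eisenstein series decide which case occurs. If there is one cusp, the first case occurs exactly when $U$ misses the maximal cusp.
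\end{abstract}

\section{Introduction}

\subsection{Regularized determinants}
Suppose that an operator has discrete spectrum $\{\mu_k\}$, and that $\sum\mu_k^{-s}$ continues from a right half-plane to a meromorphic function $\zeta(s)$ which is regular at the origin. Then $\exp(-\zeta'(0))$ is called the determinant of the operator. For the Laplacian of a closed manifold the continuation comes from the heat expansion, so no hypothesis on the metric is needed. Constant curvature enters only when one evaluates the determinant by means of Selberg's zeta function, as in \cite{Sarnak}.

When there are cusps, the Laplacian $\Delta$ has continuous spectrum. One remedy is to compare $\Delta$ with a model operator, which leads to M\"uller's relative determinant \cite{Mu98}. Another is to replace $\Delta$ by the generator $B$ of the Lax--Phillips semigroup \cite{LP,PS}. Its spectrum is discrete and records both eigenvalues and resonances, but it is not self-adjoint.

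\subsection{Hyperbolic manifolds}
Write $n=d+1$ for the dimension, $z(d-z)$ for the spectral parameter of $\Delta$, and $\lambda=z-d/2$, so that $zI-(\frac d2I\pm B)=\lambda\mp B$. Using the principal branch, put
\begin{equation}\label{zetaB}
\zeta_B^{\pm}(s,\lambda)=\sum_{\mu\in\Spec B}(\lambda\mp\mu)^{-s},\qquad
\det(\lambda\mp B)=\exp\big(-\partial_s\zeta_B^\pm(0,\lambda)\big).
\end{equation}
Here $\lambda$ lies in the set $X_\pm$ on which no $\lambda\mp\mu$ belongs to $(-\infty,0]$.

For hyperbolic surfaces of finite area, Friedman, Jorgenson and Smajlovi\'c \cite{FJS} proved that both functions $\zeta_B^\pm$ are meromorphic in $\CC$ and regular at $s=0$. Their main theorem identifies the two determinants with completed Selberg zeta functions. It also shows that the scattering determinant satisfies
\begin{equation}\label{FJSformula}
\phi(\lambda)=C_0\,e^{-T\lambda}\,\frac{\det(\lambda+B)}{\det(\lambda-B)},
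\end{equation}
where $C_0$ and $T$ come from the first term of the Dirichlet series of $\phi$. The same authors treated the superzeta functions of higher dimensional hyperbolic manifolds with torus cusps in \cite{FJS2}, and elliptic points and unitary twists in \cite{FJS3}. All three papers rest on Dirichlet series which are particular to constant curvature.

\subsection{Variable curvature}
The operator $B$ and the function $\phi$ are defined as soon as the ends are hyperbolic, so one can ask whether the theorem of \cite{FJS} holds for every metric, as on closed manifolds. The closest earlier work is due to M\"uller \cite{Mu83,Mu92,Mu98}. For surfaces with hyperbolic ends he obtained the relative heat expansion and a factorization of $\phi$. He also studied the resonance zeta function, which corresponds to $\zeta_B^+$ at $z=1$, and compared its determinant with that of $\Delta$.

The function $\zeta_B^-$ is more delicate, because the cut in \eqref{zetaB} then runs through the half-plane which contains the spectrum. In variable curvature the resonances need not lie in a vertical strip; see Froese and Zworski \cite{FZ} and Bonthonneau \cite{Bo}. For damped wave operators on an interval, the influence of the cut on the determinant was examined in \cite{FL,KL}. We know of no earlier result on the continuation of $\zeta_B^-$ in variable curvature.

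\subsection{Our results}
We allow any dimension, any number of cusps and any smooth metric on the compact part.

First, $\zeta_B^+$ is always meromorphic in $\CC$, and
$$
\det(\lambda-B)=e^{-p(\lambda)}\R(\lambda),\qquad
\phi(\lambda)=(-1)^\kappa e^{p(-\lambda)-p(\lambda)}\frac{\det(-\lambda-B)}{\det(\lambda-B)};
$$
see Theorem \ref{thmplus}. Here $\kappa$ is the number of cusps, $p$ is an explicit polynomial, and the relative determinant $\R$ of $\Delta-z(d-z)$ takes the place of Selberg's zeta function. In dimension two this should be viewed as a form of M\"uller's results with a spectral parameter.

Second, $\zeta_B^-$ always continues to $\Re(s)>1$, and this is optimal. On every manifold with cusps, a generic metric has the whole line $\Re(s)=1$ as a natural boundary of $\zeta_B^-(\cdot,\lambda)$, for all $\lambda\in X_-$ at once; see Theorem \ref{thmhalf} and Corollary \ref{cor}. Thus the literal extension of the theorem of \cite{FJS} to all metrics is false, even for metrics arbitrarily close to a hyperbolic one.

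Third, and this is our main result, we find exactly where a hyperbolic metric may be changed without losing the theorem; see Theorem \ref{main}. Let $U$ be open and relatively compact, and form the kernel $\sum_jE_j(x,\lambda)E_j(y,-\lambda)$ from the Eisenstein series. If its $L^2$ norm on $K\times K$ grows exponentially as $\lambda\to+\infty$, for some compact $K\subset U$, then a generic perturbation in $U$ produces the natural boundary. Otherwise both determinants exist for \emph{every} perturbation in $U$, and \eqref{FJSformula} holds with the unperturbed constants $C_0$ and $T$.

The natural boundary comes from the following mechanism. A suitable perturbation of size $e^{-L}$ creates vertical strings of resonances at distance of order $L$ from the critical line. We locate them by a Newton polygon argument, in the form familiar from tropical geometry. On $\Re(s)=1$ they contribute to $\zeta_B^-$ a term of size one which oscillates like $L^{1-s}$. This is incompatible with a uniformly bounded continuation, and Baire's theorem applies.

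\subsection{Outline of the paper}
Section 2 fixes notation and collects the known results which we use. In section 3 we describe the spectrum of $B$ as the zero set of an entire function, and in section 4 we identify that function with the relative determinant. Section 5 studies the effect of a perturbation on $\phi$ for large $\lambda$. The theorems described above are stated and proved in section 6.

\section{Background material}

\subsection{Basic notation}
A \emph{manifold with cusps} is a connected smooth Riemannian manifold $(M,g)$ of dimension $n=d+1\ge2$, obtained by attaching to the boundary of a compact manifold $M_0$ the $\kappa\geq1$ ends
$$
Z_j=[0,\infty)\times Y_j,\qquad g|_{Z_j}=dr^2+e^{-2r}g_{Y_j}.
$$
Each $Y_j$ is a closed connected flat manifold, of volume $|Y_j|$. Let $\Delta\geq0$ be the Laplacian and $P=\Delta-d^2/4$. The \emph{constant term} of a function $u$ is the vector $\bu=(u_1,\dots,u_\kappa)$, where
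$$
u_j(r)=|Y_j|^{-1/2}e^{-dr/2}\int_{Y_j}u(r,x)\,dx .
$$
This gives an orthogonal decomposition $L^2(M)=\mathcal H\oplus L^2(\RR_+)^\kappa$, and $P$ acts on constant terms as $-\partial_r^2$. We put $\gamma u=\bu(0)$.

Pairings are bilinear, $\gamma^t$ is the transpose of $\gamma$, and $\|\cdot\|_W$ is the norm of $L^2(W)$. We write $\psi=\Gamma'/\Gamma$ and $H_m=1+\frac12+\dots+\frac1m$, with $H_0=0$. Spectra and zeros are counted with algebraic multiplicity.

The form
$$
\fa_g(u,w)=\int_M\big(\nabla u\cdot\nabla w+(\lambda^2-d^2/4)uw\big)\,d\!\vol_g
$$
defines an operator $H^1(M)\to H^{-1}(M)$, which is invertible for $\Re\lambda>d/2$. Its inverse $R=R_g(\lambda)$ is the resolvent of $P$. Since $|\alpha+\lambda^2|\geq 3d^2/4$ for $\alpha\ge-d^2/4$ and $\Re\lambda\ge d$, the spectral theorem gives
\begin{equation}\label{resbound}
\|R(\lambda)\|_{H^{-1}\to H^1}\le C|\lambda|^2\qquad(\Re\lambda\ge d).
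\end{equation}

\subsection{Eisenstein functions and the scattering matrix}\label{secEis}
Let $E_j^0$ equal $2|Y_j|^{-1/2}e^{dr/2}\sinh(\lambda r)$ on $Z_j$ and zero elsewhere, and let $e_j$ be the standard basis of $\CC^\kappa$. Then $(P+\lambda^2)E^0_j=-2\lambda\gamma^te_j$. Put
\begin{equation}\label{defES}
E_j=E_j^0+2\lambda R\gamma^te_j,\qquad S=2\lambda\,\gamma R\gamma^t-I,\qquad \phi=\det S.
\end{equation}
Thus $(P+\lambda^2)E_j=0$, and $E_j$ has constant term $e^{\lambda r}e_j+e^{-\lambda r}Se_j$. These are the usual Eisenstein functions and scattering matrix \cite{Mu83}. The matrix $S$ is symmetric, and all these objects are real for real $\lambda$. If we enlarge $M_0$ by moving its boundary to $r=a$, then $E_j$ is multiplied by $e^{-a\lambda}$ and $S$ by $e^{-2a\lambda}$.

Suppose that $M=\Gamma\backslash\HH^n$ is hyperbolic. Let $\mathcal B_j$ be the set of horoballs above $Z_j$, and let $r_\fh$ be the signed distance to the boundary of a horoball $\fh$, positive inside. For $\Re\lambda>d/2$ one has the classical absolutely convergent series
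\begin{equation}\label{series}
E_j=|Y_j|^{-1/2}\sum_{\fh\in\mathcal B_j}e^{(\lambda+d/2)r_\fh},\qquad
S_{ij}=\frac{\pi^{d/2}}{\sqrt{|Y_i||Y_j|}}\,\frac{\Gamma(\lambda)}{\Gamma(\lambda+d/2)}\sum_{(\fh,\fh')}e^{-(\lambda+d/2)\operatorname{dist}(\fh,\fh')};
\end{equation}
see, for instance, \cite{Ke}. The last sum runs over the $\Gamma$-orbits of pairs of distinct horoballs in $\mathcal B_i\times\mathcal B_j$. As $\phi\not\equiv0$, there are constants $C_0\neq0$, $T\geq0$ and $c>0$ such that
\begin{equation}\label{hypphi}
\phi(\lambda)=C_0e^{-T\lambda}\Big(\frac{\Gamma(\lambda)}{\Gamma(\lambda+d/2)}\Big)^{\kappa}\big(1+O(e^{-c\Re\lambda})\big)\qquad(\Re\lambda\to\infty).
\end{equation}

\subsection{Functions in a half-plane}
Call $f$ \emph{tempered} if it is holomorphic on $\Re\lambda\ge d$ and satisfies $|f(\lambda)|\le C|\lambda|^N$ there. Put
$$
T(f)=-\limsup_{\lambda\to+\infty}\lambda^{-1}\log|f(\lambda)|\in[0,\infty].
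$$
The next lemma consists of the Phragm\'en--Lindel\"of and Ahlfors--Heins theorems, applied to the bounded function $\lambda^{-N}f$; see \cite{AH} and \cite[Chapters 6 and 7]{Boas}.

\begin{lem}\label{lemAH}
Let $f\not\equiv0$ be tempered. Then $T(f)<\infty$ and, with the same $C$ and $N$,
$$|f(\lambda)|\le C|\lambda|^Ne^{-T(f)(\Re\lambda-d)}.$$
For each $\theta_0<\pi/2$ one has $\varrho^{-1}\log|f(d+\varrho e^{i\theta})|\to-T(f)\cos\theta$, uniformly in $|\theta|\le\theta_0$, as $\varrho\to\infty$ outside a set of finite logarithmic length.
\end{lem}

In particular, $L^{-1}\log|f(Lw)|\to-T(f)\Re w$ in measure on compact subsets of $\Re w>0$ as $L\to\infty$. By \eqref{resbound}, $\phi=\phi_g$ is tempered. We write $T=T_g$ for $T(\phi_g)$, in agreement with \eqref{hypphi}.

\subsection{Superzeta functions}
The following result is due to Voros \cite{Voros}. It is proved for order two in \cite{FJS} and for arbitrary order in \cite[\S2]{FJS2}.

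\begin{prop}\label{voros}
Let $f$ be entire of order at most $n$, with zeros $y_k$. Suppose that, as $\lambda\to\infty$ in a sector around the positive axis,
\begin{equation}\label{vorosexp}
\log f(\lambda)\sim\sum_{j=0}^n\widetilde a_j\lambda^j(\log\lambda-H_j)+b(\lambda)+\sum_{j\ge1}c_j\lambda^{-j},
\end{equation}
where $b$ is a polynomial of degree at most $n$. If no $\lambda-y_k$ lies in $(-\infty,0]$, then $\mathcal Z_f(s,\lambda)=\sum_k(\lambda-y_k)^{-s}$ continues meromorphically to $\CC$, with at most simple poles at $s=1,\dots,n$, and
$\exp(-\partial_s\mathcal Z_f(0,\lambda))=e^{-b(\lambda)}f(\lambda)$.
\end{prop}

\section{The Lax--Phillips operator on a manifold with cusps}

\subsection{Reduction to a quadratic pencil}
Let $V$ be the projection of $H^1(M)$ to $\mathcal H$, with the $H^1$ norm of $M\setminus\partial M_0$. On $V$ the trace $\gamma$ is taken from the side of $M_0$. Then $H^1(M)$ consists of the pairs $(v,\bu)\in V\oplus H^1(\RR_+)^\kappa$ with $\gamma v=\bu(0)$. An integration by parts shows that the form of $P$ is $q(v,v)+\int_0^\infty\bu'\cdot\bu'\,dr$, where
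$$
q(v,w)=\int_{M\setminus\partial M_0}\Big(\nabla v\cdot\nabla w-\frac{d^2}4vw\Big)-\frac d2\,\gamma v\cdot\gamma w .
$$
Let $A$ be the semibounded self-adjoint operator on $\mathcal H$ defined by $q$. We also regard it as a map $V\to V^*$. It is a pseudo-Laplacian in the sense of \cite{LP,CdV}, with a Neumann condition on the constant term.

The spectrum $\{\alpha_k\}$ of $A$ is discrete, and
\begin{equation}\label{weyl}
\#\{k:\alpha_k\le t\}=O(t^{n/2}).
\end{equation}
To see this, decouple $M_0$ from the cusps by Neumann bracketing. An eigenvalue $\nu>0$ of $Y_j$ contributes the form $\int_0^\infty(|w'|^2+\nu e^{2r}|w|^2)dr-\frac d2|w(0)|^2$. For large $t$, this form has no eigenvalue below $t$ if $\nu>2t$, and $O(t^{1/2}\log(4t/\nu))$ of them otherwise. Weyl's law on $M_0$ and on the $Y_j$ gives \eqref{weyl}.

In the construction of \cite{LP,PS}, the incoming and outgoing spaces for the equation $u_{tt}+Pu=0$ consist of the constant terms which are supported in $r\geq0$ and travel in one direction. The orthogonal complement $\mathcal K$ of their sum consists of the Cauchy data with $\partial_r\bu=\partial_t\bu=0$. Hence $\mathcal K\cong V\oplus\mathcal H$. For such data $\bu$ is a function of $r-t$ when $t\ge0$, so $\partial_r\bu=-\gamma v_t$ at $r=0$. The Lax--Phillips semigroup is therefore the evolution of
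\begin{equation}\label{damped}
v_{tt}+\gamma^t\gamma v_t+Av=0.
\end{equation}
Its generator is $B(v_1,v_2)=(v_2,-Av_1-\gamma^t\gamma v_2)$, defined on those pairs in $V\oplus V$ for which the second component of the right side lies in $\mathcal H$.

Consider the holomorphic Fredholm family
$$
Q(\lambda)=A+\lambda\gamma^t\gamma+\lambda^2:V\to V^*,
$$
which is invertible for large positive $\lambda$. The root vectors of $B$ at $\mu$ are the Cauchy data of the solutions of \eqref{damped} of the form $e^{\mu t}$ times a polynomial. So $\Spec B$ is the set of characteristic values of $Q$, with the same multiplicities. It is invariant under conjugation.

Let $P_0$ be $-\partial_r^2$ on $L^2(\RR_+)^\kappa$ with the Dirichlet condition. If $\Re\lambda>0$, the equation $(P+\lambda^2)(v,\bu)=(f,\mathbf f)$ is equivalent to
\begin{equation}\label{krein}
Q(\lambda)v=f+\gamma^t\int_0^\infty e^{-\lambda r}\mathbf f\,dr,\qquad \bu=(P_0+\lambda^2)^{-1}\mathbf f+e^{-\lambda r}\gamma v .
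\end{equation}
In particular, the points of $\Spec B$ with positive real part come from negative eigenvalues of $P$. They lie in $(0,d/2]$ and are finite in number.

\subsection{The spectrum of $B$ and the scattering determinant}
Introduce the Neumann-to-Dirichlet matrix (compare \cite{LS})
$$
N(\lambda)=\gamma(A+\lambda^2)^{-1}\gamma^t=\sum_k\frac{(\gamma f_k)(\gamma f_k)^t}{\alpha_k+\lambda^2},
$$
where the $f_k$ form a real orthonormal eigenbasis of $A$. Since $\gamma$ is bounded on $V$, we have $\sum|\gamma f_k|^2/(1+|\alpha_k|)<\infty$. Let $\Pi$ be the canonical product with zeros $-\alpha_k$, and set
$$
\D(\lambda)=\Pi(\lambda^2)\det\big(I+\lambda N(\lambda)\big).
$$

\begin{prop}\label{propD}
The function $\D$ is entire of order at most $n$, and its zero set is $\Spec B$. Moreover,
\begin{equation}\label{SN}
S=(\lambda N-I)(\lambda N+I)^{-1},\qquad \phi(\lambda)=(-1)^\kappa\,\D(-\lambda)/\D(\lambda),
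\end{equation}
and $\|S(\lambda)\|\le1$ when $\Re\lambda>0$ and $|\lambda|$ is large.
\end{prop}

\begin{proof}
We have $Q=(A+\lambda^2)\big(I+\lambda(A+\lambda^2)^{-1}\gamma^t\gamma\big)$. Multiplicities of finitely meromorphic Fredholm families add under composition \cite{GS}. Those of the two factors are the orders of $\Pi(\lambda^2)$ and of $\det(I+\lambda N)$. Hence $\D$ is entire and has the asserted zeros.

By \eqref{weyl}, $\Pi(\lambda^2)$ has order at most $n$. Also by \eqref{weyl}, each interval $[m,m+1]$ contains a $\varrho$ with $|\varrho^2-|\alpha_k||\ge cm^{-n}$ for all $k$. On the circles $|\lambda|=\varrho$ the matrix $N$ is polynomially bounded, so $\D$ has order at most $n$ by the maximum principle.

By \eqref{krein}, $\gamma R\gamma^t=\gamma Q^{-1}\gamma^t=N(I+\lambda N)^{-1}$. This gives \eqref{SN}, because $N$ is even. Finally,
$$
\Re\frac{\lambda}{\alpha_k+\lambda^2}=\frac{(\alpha_k+|\lambda|^2)\Re\lambda}{|\alpha_k+\lambda^2|^2}\geq0
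$$
in the stated range. So $\lambda N$ is accretive there and $S$ is a contraction.
\end{proof}

From now on $\rho$ runs over $-\Spec B$. All $\rho$ with $|\rho|\ge d$ satisfy $\Re\rho\geq0$. By Proposition \ref{propD}, the function
$$
\widetilde\phi(\lambda)=\phi(\lambda)\prod_{\mu\in\Spec B,\ \mu>0}\frac{\lambda-\mu}{\lambda+\mu}
$$
is holomorphic and bounded on $\Re\lambda\ge0$, and has modulus one on the imaginary axis. Its zeros in the open half-plane are the $\rho$ which lie there. The factorization of inner functions yields, as in \cite{Mu92},
\begin{equation}\label{inner}
|\widetilde\phi(\lambda)|=e^{-T\Re\lambda}\prod_{\Re\rho>0}\Big|\frac{\lambda-\rho}{\lambda+\bar\rho}\Big|\qquad(\Re\lambda>0).
\end{equation}
Since $-\log x\ge(1-x^2)/2$, it follows that
\begin{equation}\label{blaschke}
\sum_{\Re\rho>0}\frac{2\Re\rho\,\Re\lambda}{|\lambda+\bar\rho|^2}\le-\log|\widetilde\phi(\lambda)| .
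\end{equation}

\begin{lem}\label{lemcont}
Let $g$ vary, in the $C^\infty$ topology, among the metrics which are fixed on the cusps. Then $\Spec B$ varies continuously, with multiplicities, in bounded regions. The number of its positive points and the sum $\sum_{|\rho|\ge d}\Re\rho/|\rho|^2$ are locally bounded functions of $g$.
\end{lem}

\begin{proof}
The space $V$ is fixed, and $Q(\lambda)$, viewed as a bilinear form on $V$, is continuous in $g$, locally uniformly in $\lambda$. The first claim is therefore the operator Rouch\'e theorem \cite{GS}. It bounds the number of eigenvalues in $[0,d/2]$. Now apply \eqref{blaschke} at a point $\lambda\geq d$ with $\phi_g(\lambda)\neq0$, noting that $\phi_g(\lambda)$ is continuous in $g$ by \eqref{defES}.
\end{proof}

\section{The relative determinant of the Laplacian}

\subsection{The relative heat trace}
By \eqref{krein} and the identity
$$
Q^{-1}=(A+\lambda^2)^{-1}-\lambda(A+\lambda^2)^{-1}\gamma^t(I+\lambda N)^{-1}\gamma(A+\lambda^2)^{-1},
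$$
the resolvents of $P$ and $A\oplus P_0$ differ by an operator of finite rank. Since $N'=-2\lambda\gamma(A+\lambda^2)^{-2}\gamma^t$ and $\int_0^\infty e^{-2\lambda r}dr=1/2\lambda$, the trace of the difference is
\begin{equation}\label{finiterank}
\tr\Big[(I+\lambda N)^{-1}\Big(\frac{N'}2+\frac N{2\lambda}\Big)\Big]=\frac{d}{d(\lambda^2)}\log\det(I+\lambda N).
\end{equation}
The spectral shift function of this pair is bounded and supported in a half-line. Thus, with $e^{-tP_0}$ extended by zero on $\mathcal H$,
$$
\Theta(t)=\tr\big(e^{-tP}-e^{-tP_0}\big)=\tr e^{-tA}+\tr\big(e^{-tP}-e^{-t(A\oplus P_0)}\big)
$$
is defined and grows at most exponentially as $t\to\infty$.

We need the expansion of $\Theta$ at $t=0$ with explicit constants. Let $\sum_k a_k(x)t^{k-n/2}$ be the local expansion of the kernel of $e^{-tP}$ on the diagonal. The $a_k(x)$ are constant in the cusps, and we put $a_k=\int_Ma_k(x)$. For a closed flat manifold $Y=\pi_1(Y)\backslash\RR^d$ put
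$$
\Sigma_Y(X)=\frac1{\vol(S^{d-1})}\int_Y\ \sum_{\iota\in\pi_1(Y),\ 0<|x-\iota x|\le X}|x-\iota x|^{-d}\,dx .
$$
This function vanishes for small $X$. Counting orbit points in balls shows that
$$
\Sigma_Y(X)=\log X+c(Y)+O(1/X)\qquad(X\to\infty)
$$
for a constant $c(Y)$. For a circle of length $\ell$ one has $c(Y)=-\psi(1)-\log\ell$. For surfaces the following lemma is in \cite{Mu83,Mu92}.

\begin{lem}\label{lemheat}
There are constants $a_k'$ such that, as $t\to0$,
$$
\Theta(t)\sim\sum_{k\ge0}a_kt^{k-n/2}+\frac\kappa4+\frac1{\sqrt{4\pi t}}\Big(\frac\kappa2\log(4t)+\frac\kappa2\psi(d/2)+\sum_jc(Y_j)\Big)+\sum_{k\ge1}a_k't^{k-1/2}.
$$
\end{lem}

\begin{proof}
Using the explicit kernel of $e^{-tP_0}$, we have
\begin{equation}\label{thetalim}
\Theta(t)=\lim_{b\to\infty}\Big(\int_{M\setminus\{r>b\}}e^{-tP}(x,x)-\frac{\kappa b}{\sqrt{4\pi t}}\Big)+\frac\kappa4 .
\end{equation}
On $M\setminus\{r>1\}$ we use the local expansion. At a point of $Z_j$ with $r\ge1$, the diagonal kernel differs from that of the complete hyperbolic manifold $\RR\times Y_j$ by $O(e^{dr}e^{-cr^2/t})$. This is the finite propagation speed estimate of \cite{CGT}: the balls of radius $r$ in the two manifolds are isometric, and $O(e^{dr})$ bounds the multiplicity with which a unit ball is covered from $\HH^n$. The integral of this error is $O(t^\infty)$.

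Let $k_t(|x-x'|/y)$ be the kernel of $e^{-tP}$ on $\HH^n$ between the points $(x,y)$ and $(x',y)$ of the upper half-space. Then $\int_{\RR^d}k_t(|\xi|)d\xi=(4\pi t)^{-1/2}$, since $P$ acts on constant terms as $-\partial_r^2$. The diagonal kernel of $\RR\times Y_j$ is $\sum_\iota k_t(e^{-r}|x-\iota x|)$. The term $\iota=1$, integrated over $r\ge1$, supplies the rest of $\sum a_kt^{k-n/2}$.

In the other terms we use $e^{-r}|x-\iota x|$ as a variable in place of $r$. Their total integral over $-\infty<r\le b$ becomes
$$
\int_{\RR^d}k_t(|\xi|)\,\Sigma_{Y_j}(e^b|\xi|)\,d\xi .
$$
For $b=1$ this is $O(t^\infty)$, because $\Sigma_{Y_j}$ vanishes near zero. As $b\to\infty$ it equals, by dominated convergence,
$$
\frac{b+c(Y_j)+\frac12\log t}{\sqrt{4\pi t}}+\int_{\RR^d}t^{d/2}k_t(\sqrt t\,|\xi|)\log|\xi|\,d\xi+o(1).
$$
The short time parametrix expands $t^{n/2}k_t(\sqrt t|\xi|)$ as $(4\pi)^{-n/2}e^{-|\xi|^2/4}$ times a series in integer powers of $t$, whose coefficients are polynomials in $|\xi|^2$ and whose first term is $1$. Gaussian bounds permit termwise integration. It remains to note that
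$$(4\pi)^{-d/2}\int_{\RR^d} e^{-|\xi|^2/4}\log|\xi|\,d\xi=\log2+\tfrac12\psi(d/2).\qedhere$$
\end{proof}

\subsection{Zeros and asymptotic expansion}
For $\Re\lambda>0$ and $\Re(\lambda^2)$ large, the relative determinant \cite{Mu98} of $P+\lambda^2=\Delta-z(d-z)$ is defined by
$$
\log\R(\lambda)=-\frac{\partial}{\partial s}\Big|_{s=0}\ \frac1{\Gamma(s)}\int_0^\infty t^{s-1}e^{-t\lambda^2}\Theta(t)\,dt .
$$
Put $\beta=\sum_jc(Y_j)+\frac\kappa2\big(\psi(1)+\psi(d/2)\big)$ and
\begin{equation}\label{defp}
p(\lambda)=\beta\lambda+
\begin{cases}
\displaystyle\sum_{m=1}^{n/2}\frac{(-1)^m}{m!}(2H_{2m}-H_m)\,a_{n/2-m}\lambda^{2m},& n\text{ even},\\[4mm]
\displaystyle-\sum_{k=0}^{d/2}\Gamma(k-n/2)\,a_k\lambda^{n-2k},& n\text{ odd}.
\end{cases}
\end{equation}

\begin{prop}\label{propR}
The function $\R$ extends to an entire function of order at most $n$ with zero set $\Spec B$, and $\phi(\lambda)=(-1)^\kappa\R(-\lambda)/\R(\lambda)$. In the sector $|\arg\lambda|\le\pi/8$ it has an expansion \eqref{vorosexp} with $b=p$.
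\end{prop}

\begin{proof}
Let $m=\lfloor n/2\rfloor+1$. For large real $\lambda$, Krein's trace formula gives
$$
-\Big(-\frac{d}{d(\lambda^2)}\Big)^m\log\R=\int_0^\infty t^{m-1}e^{-t\lambda^2}\Theta\,dt=(m-1)!\tr\big((P+\lambda^2)^{-m}-(P_0+\lambda^2)^{-m}\big).
$$
By \eqref{weyl} and \eqref{finiterank}, the same identity holds with $\D$ in place of $\R$. So $\log(\R/\D)$ is an even polynomial of degree at most $n$, and the first assertions follow from Proposition \ref{propD}.

By Watson's lemma we may insert Lemma \ref{lemheat} term by term in the definition of $\log\R$. A term $t^\alpha$ with $\alpha\notin\{0,-1,-2,\dots\}$ contributes $-\Gamma(\alpha)\lambda^{-2\alpha}$. A term $t^{-j}$, with $j\geq0$ an integer, contributes $\frac{(-1)^j}{j!}\lambda^{2j}(2\log\lambda-H_j)$. Differentiating in $\alpha$ and using $\psi(-1/2)=\psi(1)+2-\log4$, we see that $(4\pi t)^{-1/2}\log(4t)$ contributes $\psi(1)\lambda-2\lambda(\log\lambda-1)$. Collecting terms gives \eqref{vorosexp} with $b=p$.
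\end{proof}

\begin{rem}\label{remcut}
By \eqref{thetalim}, moving $\partial M_0$ to $r=a$ adds $\kappa a/\sqrt{4\pi t}$ to $\Theta$, and so multiplies $\R$ by $e^{\kappa a\lambda}$. Hence $\Spec B$ and $\zeta_B^\pm$ do not depend on $a$.
\end{rem}

\section{The scattering determinant under perturbation}

\subsection{Exposed and hidden sets}
Fix a manifold with cusps $(M,g_0)$ and a non-empty, relatively compact open set $U\subset M$. Let $\M(U)$ be the set of smooth metrics $g$ such that $g-g_0$ vanishes to infinite order on $M\setminus U$. With the $C^\infty$ topology it is an open subset of an affine Fr\'echet space, hence a Baire space. A property is \emph{generic} if it holds on a dense $G_\delta$ subset. The subset $\M_c(U)$, on which $g-g_0$ has compact support in $U$, is dense by the usual cutoff argument.

For a metric $g$ define
$$
\E_\lambda(x,y)=\sum_{i,j}\big(S(\lambda)^{-1}\big)_{ij}E_i(x,\lambda)E_j(y,\lambda).
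$$
By the functional equation of the Eisenstein functions, this is $\sum_jE_j(x,\lambda)E_j(y,-\lambda)$. The product $\phi\E$ is holomorphic for $\Re\lambda>d/2$, and it is tempered with values in $L^2(M_0\times M_0)$.

\begin{defn}
For compact $K\subset M$ put
$$
\tau(K)=T+\limsup_{\lambda\to+\infty}\lambda^{-1}\log\|\phi(\lambda)\E_\lambda\|_{K\times K}.
$$
The set $U$ is \emph{exposed} for $g$ if $\tau(K)>0$ for some compact $K\subset U$. Otherwise it is \emph{hidden}.
\end{defn}

The factor $\phi$ serves only to remove poles. For hyperbolic $g$, \eqref{hypphi} shows that $\tau(K)$ is the exponential growth rate of $\|\E_\lambda\|_{K\times K}$. By \S\ref{secEis}, neither $\E$ nor $\tau$ changes when $\partial M_0$ is moved. Except in \S\ref{secgeo} we may therefore assume that $\overline U$ lies in the interior of $M_0$.

\subsection{Comparison of two metrics}
Let $g,g'\in\M(U)$ and $\fw=\fa_{g'}-\fa_g$. Objects without a subscript refer to $g$. The resolvent identity gives $R_{g'}=R-R\ft R$, where $\ft=\fw-\fw R_{g'}\fw$. On $M_0$ we have $E_j=2\lambda R\gamma^te_j$. Hence
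\begin{equation}\label{born}
S_{g'}=S-\frac1{2\lambda}\big(\ft(E_i,E_j)\big)_{i,j}.
\end{equation}
In the next two lemmas $W$ is a non-empty open subset of $U$.

\begin{lem}\label{lemlin}
Suppose that $\phi(\lambda)\neq0$. Let $\mathfrak b$ be a bilinear form on the span of the $E_j$ with $|\mathfrak b(u,w)|\le\eta\|u\|_W\|w\|_W$. Then $S^{-1}(\mathfrak b(E_i,E_j))_{i,j}$ is similar to a matrix of norm at most $\eta\|\E_\lambda\|_{W\times W}$.
\end{lem}

\begin{proof}
By unique continuation the $E_j$ are linearly independent on $W$. Write $E_j=\sum_kw_kO_{kj}$ with $w_1,\dots,w_\kappa$ orthonormal in $L^2(W)$. The matrix in question is similar to $(OS^{-1}O^t)(\mathfrak b(w_k,w_l))_{k,l}$. The first factor is the coefficient matrix of $\E_\lambda$ in the orthonormal system $w_k\otimes w_l$, and the second has norm at most $\eta$.
\end{proof}

\begin{lem}\label{lemcomp}
Suppose that $g'-g$ vanishes to infinite order on $M\setminus W$. For $|\arg\lambda|\le\pi/8$, $|\lambda|$ large and $\phi_g(\lambda)\ne0$, one has
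$$
\phi_{g'}(\lambda)/\phi_g(\lambda)=\det(I+J),\qquad \|J\|\le\eta(\lambda)\|\E_\lambda\|_{W\times W},
$$
where $J$ is a $\kappa\times\kappa$ matrix and $\eta(\lambda)=O(|\lambda|^{-\infty})$. If $g'-g$ has compact support in $W$, one may take $\eta(\lambda)=O(e^{-c|\lambda|})$ with $c>0$.
\end{lem}

\begin{proof}
We use an estimate of Agmon type. Let $\delta$ be the distance to $M\setminus W$ and $\chi=e^{|\lambda|\delta/4}-1$. If $(P+\lambda^2)u=0$, take the real part of $\fa_g(u,\chi^2\bar u)=0$. Since $\Re\lambda^2-d^2/4\ge|\lambda|^2/2$, we get
$$
\|\nabla(\chi u)\|_W^2+\frac{|\lambda|^2}2\|\chi u\|_W^2\le\|u\nabla\chi\|_W^2\le\frac{|\lambda|^2}8\big(\|\chi u\|_W^2+\|u\|_W^2\big).
$$
Therefore
\begin{equation}\label{agmon}
\big\|\chi(|u|+|\nabla u|)\big\|_W\le C|\lambda|\,\|u\|_W .
\end{equation}
Put $\omega=|g'-g|^{1/2}$. By \eqref{resbound},
$$
|\ft(u,w)|\le C|\lambda|^6\big\|\omega(|u|+|\nabla u|)\big\|_W\big\|\omega(|w|+|\nabla w|)\big\|_W .
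$$
By Taylor's theorem, $\omega\le C_m\delta^m\le C_m'|\lambda|^{-m}\chi$ for every $m\geq1$. In the compactly supported case, $\omega\le Ce^{-c|\lambda|}\chi$. Now combine \eqref{agmon}, \eqref{born} and Lemma \ref{lemlin}.
\end{proof}

\subsection{Zeros created by a small perturbation}
Let $g\in\M_c(U)$, let $h\in C_c^\infty(U)$ be real, and put $g_\epsilon=e^{2\epsilon h}g$. The form
\begin{equation}\label{aeps}
\fa_{g_\epsilon}(u,w)=\int_M\big(e^{(n-2)\epsilon h}\nabla u\cdot\nabla w+(\lambda^2-d^2/4)e^{n\epsilon h}uw\big)\,d\!\vol_g
\end{equation}
is entire in $\epsilon$. By \eqref{resbound} and a Neumann series, it has an inverse of norm $O(|\lambda|^2)$ for $\Re\lambda\geq d$ and complex $|\epsilon|\le c|\lambda|^{-4}$. Cauchy's estimates give, in this range,
\begin{equation}\label{taylor}
\phi_{g_\epsilon}(\lambda)=\sum_{k\ge0}\epsilon^k\phi_k(\lambda),\qquad|\phi_k(\lambda)|\le(C|\lambda|)^{3\kappa+4k}.
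\end{equation}
So each $\phi_k$ is tempered, and $\phi_0=\phi_g$. We call $h$ \emph{unstable} if $T(\phi_k)<T$ for some $k$. Define
$$
G(x)=\max_{k\geq0}\big(-k-T(\phi_k)x\big)\qquad(x>0).
$$
Since $T(\phi_k)\ge0$, the maximum is locally over a finite set. Thus $G$ is convex and piecewise linear, and $G(x)\geq-Tx$, with equality when $Tx\le1$. If $h$ is unstable, then $\sigma=G''$ is a non-zero positive measure of total mass at most $T$, supported in $[1/T,\infty)$.

\begin{prop}\label{proptrop}
Let $\epsilon=e^{-L}$ and $G_L(w)=L^{-1}\log|\phi_{g_\epsilon}(Lw)|$, where $w=x+iy$ and $x>0$. As $L\to\infty$, $G_L(w)\to G(x)$ in $L^1_{\mathrm{loc}}$. Moreover, with $\rho$ referring to $g_\epsilon$,
\begin{equation}\label{zerolimit}
\frac1L\sum_\rho\delta_{\rho/L}\longrightarrow\frac1{2\pi}\,d\sigma(x)\,dy
\end{equation}
vaguely in the open right half-plane.
\end{prop}

\begin{proof}
Let $w$ range over a compact set, and choose an integer $k_0>T\max x$. By \eqref{taylor}, the terms with $k>k_0$ contribute $O(e^{-k_0L})$ to $\phi_{g_\epsilon}(Lw)$. This is exponentially smaller than $e^{LG(x)}$. For each $k\le k_0$ with $\phi_k\not\equiv0$, Lemma \ref{lemAH} gives
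$$L^{-1}\log|\epsilon^k\phi_k(Lw)|\to-k-T(\phi_k)x$$
in measure. These affine functions are distinct, so one of them is strictly the largest except on finitely many vertical lines. Hence $G_L\to G$ in measure.

On any fixed relatively compact open set, the $G_L$ are subharmonic and uniformly bounded above for large $L$. By \cite[Theorem 4.1.9]{Ho} the convergence therefore holds in $L^1_{\mathrm{loc}}$. Applying $\partial_x^2+\partial_y^2$ gives \eqref{zerolimit}.
\end{proof}

\subsection{Existence of unstable directions}

\begin{prop}\label{propequiv}
For $g\in\M_c(U)$ the following are equivalent:
\begin{enumerate}
\item[\rm(a)] $U$ is exposed for $g$;
\item[\rm(b)] there is an unstable $h\in C_c^\infty(U)$ for $g$;
\item[\rm(c)] $g'\mapsto T_{g'}$ is not constant on $\M_c(U)$.
\end{enumerate}
In particular, if $U$ is exposed for $g_0$, then {\rm(b)} holds for every $g\in\M_c(U)$.
\end{prop}

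\begin{proof}
(c)$\Rightarrow$(a). Suppose that $U$ is hidden for $g$, and let $g'\in\M_c(U)$. Choose an open $W\Subset U$ containing the support of $g'-g$. By Lemma \ref{lemAH}, $\lambda^{-1}\log|\phi_g|\to-T_g$ and $\lambda^{-1}\log|\phi_{g'}|\to-T_{g'}$ as $\lambda\to+\infty$ outside a set of finite logarithmic length. For these $\lambda$ we have $\|\E_\lambda\|_{W\times W}\le e^{o(\lambda)}$, since $\tau(\overline W)\leq 0$. Lemma \ref{lemcomp} gives $\phi_{g'}/\phi_g\to1$, so $T_{g'}=T_g$.

(b)$\Rightarrow$(c). If $T_{g_\epsilon}=T$ for all $\epsilon$, then \eqref{inner} and Lemma \ref{lemcont} give $G_L(w)\le-Tx+o(1)$. By Proposition \ref{proptrop}, $G(x)\le-Tx$ for all $x$. This is false for large $x$ when $h$ is unstable.

(a)$\Rightarrow$(b). Let $K\subset U$ be compact with $\tau(K)>0$. Choose $\chi\in C_c^\infty(U)$ with $0\le\chi\le1$ and $\chi=1$ on $K$, and put $K_t=\{\chi\ge t\}$ for $0<t<1$. The function $t\mapsto\tau(K_t)$ is monotone, finite and positive. By Sard's theorem, it is continuous at some regular value $t$ of $\chi$. Fix this $t$, and choose $t'<t<t''$ so that
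\begin{equation}\label{ttt}
2\tau(K_{t''})>\tau(K_{t'}).
\end{equation}
Let $h=\exp(-1/(\chi-t))$ where $\chi>t$, and $h=0$ elsewhere. Since $\nabla\chi\neq0$ on $\{\chi=t\}$, we have $\Delta h\le0$ near that set. Hence $\Delta h\le Ch$ everywhere.

Let $\lambda$ be large and real with $\phi(\lambda)\neq0$, and let dots denote derivatives at $\epsilon=0$. If $u$ and $w$ are annihilated by $P+\lambda^2$, then $\nabla u\cdot\nabla w=-\frac12\Delta(uw)-(\lambda^2-d^2/4)uw$. So \eqref{born} and \eqref{aeps} give
$$
\dot S_{ij}=-\frac1{2\lambda}\int_M\Psi E_iE_j,\qquad \Psi=2\Big(\lambda^2-\frac{d^2}4\Big)h-\frac{n-2}2\Delta h\ \ge\ \lambda^2h .
$$
The kernel $\E_\lambda$ is real and symmetric. Therefore
$$
\tr\big((S^{-1}\dot S)^2\big)=\frac1{4\lambda^2}\iint\Psi(x)\Psi(y)\,\E_\lambda(x,y)^2\ \ge\ c\,\|\E_\lambda\|^2_{K_{t''}\times K_{t''}}.
$$

Next, $\ddot S_{ij}=-\ddot\ft(E_i,E_j)/2\lambda$, where $\ddot\ft=\ddot\fa-2\dot\fa R\dot\fa$. By \eqref{resbound},
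$$|\ddot\ft(u,w)|\le C\lambda^6\big\||u|+|\nabla u|\big\|_{K_t}\big\||w|+|\nabla w|\big\|_{K_t}.$$
Apply \eqref{agmon} with $W=\{\chi>t'\}$. The weight in \eqref{agmon} is exponentially large on $K_t$, so $|\ddot\ft(u,w)|\le C\|u\|_W\|w\|_W$ on the span of the $E_j$. By Lemma \ref{lemlin},
$$|\tr(S^{-1}\ddot S)|\le C\|\E_\lambda\|_{K_{t'}\times K_{t'}}.$$

Differentiating $\log\det S$ twice, we conclude that
$$
\phi_1^2-2\phi_0\phi_2=\phi^2\big[\tr\big((S^{-1}\dot S)^2\big)-\tr(S^{-1}\ddot S)\big]
\ge c\,\|\phi\E_\lambda\|^2_{K_{t''}\times K_{t''}}-C|\phi|\,\|\phi\E_\lambda\|_{K_{t'}\times K_{t'}} .
$$
By continuity, the resulting inequality also holds at the zeros of $\phi$. Along some sequence $\lambda\to\infty$, the first term on the right has exponential rate $2\tau(K_{t''})-2T$. The second has rate at most $\tau(K_{t'})-2T$, which is smaller by \eqref{ttt}. Hence $T(\phi_1^2-2\phi_0\phi_2)<2T$. This forces $T(\phi_1)<T$ or $T(\phi_2)<T$.
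\end{proof}

\subsection{Geometric criteria}\label{secgeo}
A \emph{cusp packing} of a hyperbolic manifold is a collection of embedded, pairwise disjoint, open horoball neighborhoods $C_1,\dots,C_\kappa$ of its cusps. Its \emph{tangency matrix} $\mathsf m$ has as $(i,j)$ entry the number of $\Gamma$-orbits of ordered pairs of tangent horoballs above $C_i$ and $C_j$.

\begin{prop}\label{propgeo}
Let $(M,g)$ be a manifold with cusps.
\begin{enumerate}
\item[\rm(1)] If $U$ contains $[r_1,r_2]\times Y_j$ for all $j$, where $0<r_1<r_2$, then $U$ is exposed.
\item[\rm(2)] There is a compact subset of $M$ which contains every hidden set.
\item[\rm(3)] Let $g$ be hyperbolic, with a cusp packing such that $\det\mathsf m\ne0$. If $U$ misses every $C_j$, it is hidden. If $U$ meets $C_i$ and $C_j$, where $(\mathsf m^{-1})_{ij}\ne0$ and possibly $i=j$, it is exposed.
\end{enumerate}
\end{prop}

\begin{proof}
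(1) The constant term of $\E_\lambda$ in both variables is the matrix
$$(e^{\lambda r}+e^{-\lambda r}S)\,S^{-1}(e^{\lambda r'}+e^{-\lambda r'}S).$$
Since $\|S\|\le1$, its norm is at least $\frac14e^{2\lambda r_1}$ for $r,r'\in[r_1,r_2]$ and large $\lambda$. So $\tau\geq2r_1$ on the union of the collars.

(2) The constant eigenfunction gives $S_{jj}$ a pole at $\lambda=d/2$, so $S_{jj}\not\equiv0$. By \eqref{SN}, $S(\lambda)^{-1}=S(-\lambda)$. Hence the tempered function $\theta_j=\phi\,(S^{-1})_{jj}$ is not identically zero. Suppose that $U$ contains a point of $Z_j$ with $r>T(\theta_j)+1$. Then it contains a compact set $K\subset[r_0,r_0+1]\times Y_j$ of positive measure, with $r_0>T(\theta_j)+1$. By \eqref{resbound} and \eqref{defES},
$$
\phi\E_\lambda=\theta_j\,E_j^0\otimes E_j^0+O\big(\lambda^{m}e^{\lambda(r_0+1)}\big)\quad\text{in }L^2(K\times K)
$$
for some $m$. Since $2r_0-T(\theta_j)>r_0+1$, we get $\tau(K)>0$.

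(3) Use the horoballs of the packing in \eqref{series}. This multiplies each $E_j$ by a factor $e^{t_j\lambda}$ and $S_{ij}$ by $e^{(t_i+t_j)\lambda}$, so $\E$ is unchanged. With this normalization, as $\lambda\to+\infty$,
$$
(S^{-1})_{kl}=(\lambda/\pi)^{d/2}\big(\sqrt{|Y_k||Y_l|}\,(\mathsf m^{-1})_{kl}+o(1)\big).
$$
By \eqref{series}, $E_k$ stays bounded on compact subsets of $M\setminus C_k$, and it grows exponentially on compact subsets of $C_k$. So $\E_\lambda=O(\lambda^{d/2})$ on $U\times U$ in the first case. In the second case, the $(i,j)$ term of $\E_\lambda$ grows exponentially and dominates the others on compact subsets of $C_i\times C_j$.
\end{proof}

\section{Regularized determinants of the Lax--Phillips operator}

We can now state and prove our theorems. By Proposition \ref{propD}, both series in \eqref{zetaB} converge absolutely for $\Re(s)>n$.

\subsection{The determinant of $\lambda-B$}

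\begin{thm}\label{thmplus}
Let $M$ be any manifold with cusps, and let $p$ be given by \eqref{defp}. For $\lambda\in X_+$, the function $\zeta_B^+(s,\lambda)$ continues meromorphically to $\CC$, with at most simple poles at $s=1,\dots,n$, and
$$
\det(\lambda-B)=e^{-p(\lambda)}\R(\lambda).
$$
Thus $\det(\lambda-B)$ extends to an entire function of $\lambda$, and
\begin{equation}\label{phiplus}
\phi(\lambda)=(-1)^\kappa e^{p(-\lambda)-p(\lambda)}\,\frac{\det(-\lambda-B)}{\det(\lambda-B)} .
\end{equation}
\end{thm}

\begin{proof}
Apply Proposition \ref{voros} to $f=\R$, using Proposition \ref{propR}.
\end{proof}

\begin{rem}
For surfaces, $p(\lambda)=-\frac{\vol(M)}{2\pi}\lambda^2-\lambda\sum_j\log(2|Y_j|)$. The customary normalization, with cusps of width one, divides $\phi$ by $\prod_j|Y_j|^{2\lambda}$. The factor in \eqref{phiplus} then becomes $(-4^\lambda)^\kappa$, whatever the metric.
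\end{rem}

\subsection{Continuation of $\zeta_B^-$ to a half-plane}
Fix an integer $k\geq d$ and a continuous function $\vartheta_k:\CC\to[0,1]$ which is $0$ for $|\rho|\le10k$ and $1$ for $|\rho|\ge20k$. A \emph{$k$-tail} of a metric is a series
$$
F(s)=\sum_\rho\vartheta_k(\rho)f_\rho(s),\qquad f_\rho(s)=(\lambda-\rho)^{-s}-(\lambda+\bar\rho)^{-s},
$$
where $|\lambda|\le k$. The numbers $\lambda+\bar\rho$ which occur are never on the cut. For each term in which $\lambda-\rho$ is on the cut, we allow either of the arguments $\pm\pi$. This freedom will make the class of tails closed under limits.

Uniformly for $s$ in compact sets, the terms satisfy
\begin{equation}\label{termbound}
\big|\,|\rho|^sf_\rho(s)\big|\le C\,\Re\rho/|\rho| .
\end{equation}
This is clear if $\Re\rho\ge|\rho|/2$. Otherwise, $\lambda-\rho$ and $\lambda+\bar\rho$ are joined by a horizontal segment of length $2\Re\rho$ at distance at least $|\rho|/2$ from the real axis, and one integrates the derivative along it. By Lemma \ref{lemcont}, every tail is therefore continuous on $\Re(s)\geq1$ and holomorphic on $\Re(s)>1$.

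\begin{thm}\label{thmhalf}
Let $M$ be any manifold with cusps and $\lambda\in X_-$. Then $\zeta_B^-(s,\lambda)$ continues meromorphically to $\Re(s)>1$. If $k\geq\max(d,|\lambda|)$, it differs from the corresponding $k$-tail by a function which is meromorphic in $\CC$.
\end{thm}

\begin{proof}
The map $\rho\mapsto-\bar\rho$ sends $-\Spec B$ onto $\Spec B$. So, up to an entire function, $\zeta_B^--F$ equals $\sum_{|\mu|>10k}(\lambda-\mu)^{-s}$. This is the superzeta function of the quotient of $\R$ by a polynomial, to which Proposition \ref{voros} applies.
\end{proof}

\subsection{The determinant of $\lambda+B$}
We say that a metric \emph{has a natural boundary} if there is no $\lambda\in X_-$ for which $\zeta_B^-(\cdot,\lambda)$ continues meromorphically across some point of the line $\Re(s)=1$. For such a metric, \eqref{zetaB} does not define $\det(\lambda+B)$ for any $\lambda$.

\begin{thm}\label{main}
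Let $(M,g_0)$ be a manifold with cusps, and let $U\subset M$ be non-empty, open and relatively compact.
\begin{enumerate}
\item[\rm(1)] Suppose that $g_0$ is hyperbolic and $U$ is hidden for $g_0$. Then, for every $g\in\M(U)$ and $\lambda\in X_\pm$, the functions $\zeta_B^\pm(s,\lambda)$ are meromorphic in $\CC$, with at most simple poles at $s=1,\dots,n$. Moreover,
$$
\det(\lambda+B)=(-1)^\kappa C_0^{-1}e^{T\lambda-p(\lambda)}\R(-\lambda),\qquad
\phi_g(\lambda)=C_0e^{-T\lambda}\,\frac{\det(\lambda+B)}{\det(\lambda-B)}.
$$
Here $B$, $p$ and $\R$ belong to $g$, while $C_0$ and $T$ are the constants \eqref{hypphi} of $g_0$.
\item[\rm(2)] Suppose that $U$ is exposed for $g_0$, which need not be hyperbolic. Then a generic $g\in\M(U)$ has a natural boundary.
\end{enumerate}
\end{thm}

By \S\ref{secEis} and Remark \ref{remcut}, we may assume in both proofs that $\overline U$ lies in the interior of $M_0$.

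\begin{proof}[Proof of part {\rm(1)}]
Form $\E$ with $g_0$. For $\varphi\in C_c(U\times U)$ of unit $L^2$ norm, the function $f=\iint\phi_{g_0}\E_\lambda\,\varphi$ is tempered, with constants independent of $\varphi$. Since $U$ is hidden, $T(f)\ge T$. Apply Lemma \ref{lemAH} and take the supremum over $\varphi$ to obtain
$$
\|\phi_{g_0}\E_\lambda\|_{U\times U}\le C|\lambda|^me^{-T\Re\lambda}\qquad(\Re\lambda\geq d)
$$
for some $m$. By \eqref{hypphi}, $\|\E_\lambda\|_{U\times U}$ is polynomially bounded for large $\Re\lambda$. Lemma \ref{lemcomp} with $W=U$ now gives
$$
\phi_g(\lambda)=\phi_{g_0}(\lambda)\big(1+O(|\lambda|^{-\infty})\big)\qquad(|\arg\lambda|\le\pi/8).
$$
By Stirling's formula, in this sector
$$\log\phi_g\sim\log C_0-T\lambda-\frac{\kappa d}2\log\lambda+\sum_{j\geq1}c_j\lambda^{-j}.$$
By Proposition \ref{propR}, $\phi_g(\lambda)\R(\lambda)=(-1)^\kappa\R(-\lambda)$ is entire of order at most $n$, with zero set $-\Spec B$. We have just shown that it satisfies \eqref{vorosexp} with $b=p+\log C_0-T\lambda$. Proposition \ref{voros} and Theorem \ref{thmplus} complete the proof.
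\end{proof}

\begin{proof}[Proof of part {\rm(2)}]
For integers $k\ge d$ and $m\geq1$ and a bounded open interval $\mathcal I$ with rational endpoints, let $\mathcal A(k,m,\mathcal I)$ be the set of $g\in\M(U)$ with the following property: some $k$-tail of $g$ extends holomorphically to the open disc with diameter $1+i\mathcal I$, and is bounded there by $m$. By Theorem \ref{thmhalf}, these countably many sets contain every metric without a natural boundary. So it suffices to show that each $\mathcal A=\mathcal A(k,m,\mathcal I)$ is closed and has empty interior.

\medskip\noindent\emph{Step 1: $\mathcal A$ is closed.}
Let $g_l\to g$, where $g_l\in\mathcal A$ has a tail $F_l$ as above, with parameter $\lambda_l$. By Lemma \ref{lemcont} the spectra converge. By a diagonal argument we may assume that $\lambda_l$ and each of the chosen arguments converge. The limits define a $k$-tail $F$ of $g$. By \eqref{termbound} and Lemma \ref{lemcont}, the terms with $|\rho|>X$ contribute $O(X^{1-\Re s})$, uniformly in $l$. Hence $F_l\to F$ for $\Re(s)>1$, and Montel's theorem shows that $g\in\mathcal A$.

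\medskip\noindent\emph{Step 2: reduction to a limit formula.}
Suppose that $\mathcal A$ has an interior point. By density it has an interior point $g\in\M_c(U)$. By Proposition \ref{propequiv} there is an unstable $h$ for $g$. Put $\epsilon=e^{-L}$, and let $T$, $G$ and $\sigma$ refer to $g$ and $h$. For large $L$ we have $g_\epsilon\in\mathcal A$; let $F_L$ be a tail which shows this. For $\chi\in C_c^\infty(\mathcal I)$ set
$$
I_L=\int\chi(t)L^{it}F_L(1+it)\,dt .
$$
By Cauchy's estimates and an integration by parts, $I_L=O(1/\log L)$. On the other hand, we show in Step 3 that
\begin{equation}\label{limit}
\lim_{L\to\infty}I_L=-\int\chi(t)\,\frac{\sinh\pi t}{\pi t}\,\widehat\sigma(1+it)\,dt,\qquad\widehat\sigma(s)=\int x^{1-s}\,d\sigma(x).
\end{equation}
Since $\chi$ is arbitrary, $\widehat\sigma$ vanishes on $1+i\mathcal I$. Now $\sigma$ is finite and supported in $[1/T,\infty)$, so $\widehat\sigma$ is continuous on $\Re(s)\ge1$ and holomorphic inside. By the reflection principle it vanishes identically. This contradicts $\widehat\sigma(1)>0$.

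\medskip\noindent\emph{Step 3: proof of \eqref{limit}.}
The series $F_L$ converges uniformly on $1+i\mathcal I$, so we may integrate it termwise. The bound \eqref{termbound} also holds for the $s$-derivative of $|\rho|^sf_\rho(s)$, by Cauchy's estimates. An integration by parts then gives
\begin{equation}\label{osc}
\Big|\int\chi(t)L^{it}f_\rho(1+it)\,dt\Big|\le\frac{C}{1+\big|\log(|\rho|/L)\big|}\cdot\frac{\Re\rho}{|\rho|^2}.
\end{equation}
Fix $\Lambda>1$ and $0<\delta<\min(1,1/T)$. We divide the $\rho$ into three groups.

The first group consists of those with $|\rho|/L\notin[1/\Lambda,\Lambda]$. By \eqref{osc} and Lemma \ref{lemcont}, it contributes $O(1/\log\Lambda)$, uniformly for large $L$.

The second group consists of the remaining $\rho$ with $\Re\rho<\delta L$. Write $\rho=L(a+ib)$, and let $\mathcal Q$ be the rectangle $[\delta,2\delta]\times[-\Lambda-1,\Lambda+1]$. Restricting to $|y-b|\le\delta$, we see that
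$$
\iint_{\mathcal Q}\frac{2ax}{(x+a)^2+(y-b)^2}\,dx\,dy\ \ge\ \frac25\,a\delta .
$$
Evaluate \eqref{blaschke} at the point $Lw$ and integrate over $w\in\mathcal Q$. The right side of \eqref{blaschke} is $-LG_L(w)+o(1)$. Summing over the second group and using Proposition \ref{proptrop} and $G(x)\geq-Tx$, we obtain
$$
\limsup_{L\to\infty}\frac1L\sum a\ \le\ \frac5{2\delta}\iint_{\mathcal Q}Tx\,dx\,dy\ \le\ 10\,T(\Lambda+1)\delta .
$$
In this group $\Re\rho/|\rho|^2\le\Lambda^2a/L$. By \eqref{osc}, it contributes $O(\Lambda^3\delta)+o(1)$.

For the third group, $w=\rho/L$ lies in the compact set
$$\Omega=\{w: 1/\Lambda\le|w|\le\Lambda,\ \Re w\ge\delta\},$$
and $\vartheta_k(\rho)=1$ for large $L$. Let $\lambda_L$ be the parameter of $F_L$. For $s=1+it$,
$$
L^{it}f_\rho(s)=\frac1L\Big[(\lambda_L/L-w)^{-s}-(\lambda_L/L+\bar w)^{-s}\Big].
$$
The bracket is uniformly bounded. Outside any neighborhood of the real axis it converges uniformly to $(-w)^{-s}-\bar w^{-s}$. The limit measure in \eqref{zerolimit} gives no mass to the real axis or to $\partial\Omega$. So the contribution of the third group tends to
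$$
\int\chi(t)\,\frac1{2\pi}\iint_\Omega\big[(-w)^{-s}-\bar w^{-s}\big]\,d\sigma(x)\,dy\ dt .
$$

Now let $\delta\to0$ and then $\Lambda\to\infty$. The last bracket is $O(x/|w|^2)$, which is integrable against $d\sigma\,dy$, so $\Omega$ may be replaced by the whole half-plane. Finally,
$$
\frac1{2\pi}\int_{-\infty}^\infty\big[(-x-iy)^{-s}-(x-iy)^{-s}\big]\,dy=\frac{\sin\pi s}{\pi(s-1)}\,x^{1-s}.
$$
For $\Re(s)>1$ this follows by taking antiderivatives, since only the jump across the cut contributes. It extends by analyticity to $\Re(s)>0$. At $s=1+it$ the factor in front of $x^{1-s}$ is $-\sinh(\pi t)/(\pi t)$. This proves \eqref{limit}, and with it the theorem.
\end{proof}

\begin{cor}\label{cor}
Let $(M,g_0)$ be a manifold with cusps.
\begin{enumerate}
\item[\rm(1)] Among the smooth metrics which agree with $g_0$ on the cusps, a generic one has a natural boundary. The same holds in $\M(U)$ for every $U$, however small, which is not contained in a certain compact set depending only on $g_0$.
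\item[\rm(2)] Let $g_0$ be hyperbolic with one cusp, and let $C$ be the maximal embedded open horoball neighborhood of the cusp. If $U\cap C=\emptyset$, the conclusion of Theorem \ref{main}{\rm(1)} holds for every $g\in\M(U)$. If $U\cap C\ne\emptyset$, a generic $g\in\M(U)$ has a natural boundary.
\item[\rm(3)] The same alternative holds for $\Gamma(2)\backslash\HH^2$, with $C$ the image of the union of the open Ford discs.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Let $U$ be the interior of $M_0$. Extend the coordinates of each $Z_j$ smoothly to a collar in $M_0$. A partition of unity gives a metric $g_1$ which equals $g_0$ on the $Z_j$ and is still a cusp metric on smaller collars. The space $\M(U)$ is the same for $g_1$ as for $g_0$. By Proposition \ref{propgeo}(1), applied to the longer cusps, $U$ is exposed for $g_1$, so Theorem \ref{main}(2) applies. The second assertion follows from Proposition \ref{propgeo}(2).

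(2) and (3) follow from Theorem \ref{main} and Proposition \ref{propgeo}(3). In (2), $\mathsf m$ is a positive integer, because a maximal cusp touches itself. In (3), $\mathsf m$ is the $3\times3$ matrix with zeros on the diagonal and ones elsewhere, and every entry of $\mathsf m^{-1}$ is $\pm\frac12$.
\end{proof}

\begin{rem}
The natural boundary is tied to the principal branch in \eqref{zetaB}, which is the one used in \cite{FJS,FJS2,FJS3}. If the arguments of the numbers $\lambda+\mu$ are taken in $(0,2\pi)$, the series becomes $e^{-i\pi s}\zeta_B^+(s,-\lambda)$, which is meromorphic for every metric. In this sense \eqref{phiplus} is the form of \eqref{FJSformula} which survives in full generality.
\end{rem}

\begin{rem}
Theorem \ref{main} decides every $U$ when the reference metric is hyperbolic. We make no claim about the continuation of $\zeta_B^-$ beyond $\Re(s)>1$ when $U$ is hidden for a reference metric of variable curvature. Also, part (2) is proved by a category argument and does not exhibit a particular metric.
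\end{rem}

\end{document}
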